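\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\hat{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Classification of processes with stationary and independent increments under $G$-expectation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the laws of all processes with stationary and independent increments with respect to the filtration of a non-degenerate $G$-expectation space of any dimension. Each law is given by a compact convex set, and a set occurs if and only if it satisfies a finite-dimensional splitting condition. On the one-dimensional space only points and segments occur, and we describe the processes pathwise. If the set of covariances is centrally symmetric and has dimension at least two, the processes of finite variation realize exactly the centrally symmetric sets, of all dimensions. We also show that Song's conjecture on $G$-martingales with stationary, independent increments and finite variation is false, and that it becomes true after taking a closure.
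\end{abstract}

{\bf MSC-classification}: 60G65, 60G51, 60G48, 60G17

\section{Introduction}

In Peng's theory of $G$-expectation \cite{P10}, the covariance of the coordinate process $B$ is only known to lie in a compact convex set $\Gamma$ of $d\times d$ matrices. Consequently $\langle B\rangle$ is a random process of finite variation with stationary and independent increments, an object with no continuous classical counterpart. Which other processes with stationary and independent increments live on the $G$-expectation space?

The study of this question was begun by Song \cite{Song13} for $d=1$. He showed that $\int h\,ds$ and $\int h\,d\langle B\rangle$ (the latter with $h\geq0$) have such increments only when $h$ is constant. From this he deduced a martingale characterization of $G$-Brownian motion and a decomposition of real-valued generalized $G$-Brownian motions. He also showed that the non-increasing $G$-martingale
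\begin{equation}\label{Leta}
L_t(\eta)=\int_0^t\eta_s\,d\langle B\rangle_s-\int_0^t2G(\eta_s)\,ds,\qquad \eta\in M^1_G(0,T),
\end{equation}
has stationary and independent increments when $|\eta|$ is constant. He conjectured that these are the only $G$-martingales of finite variation with such increments.

The uniqueness theorems of \cite{Song12,Song19} later removed the sign condition on $h$. They also concern $d=1$, and they identify a process only when it is given as an integral. L\'evy-type criteria for recognizing a $G$-Brownian motion are given in \cite{HJL18}. By \cite{Song11b}, non-increasing $G$-martingales are limits of processes $L(\eta)$, with no control on $|\eta|$. Very recently Song \cite{Song26} found such a limit which is not of the form (\ref{Leta}); its increments are not stationary.

In this article we treat all processes, with values in any $\R^n$, for every $d$ and every non-degenerate $\Gamma$. No integral representation is assumed, and no moment beyond the first. Independence is always understood with respect to the filtration. We prove the following.

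\medskip
1. (Theorems \ref{LI} and \ref{main}) \textit{The law of a process with stationary and independent increments is given by a compact convex set $\Theta$ of pairs (drift, covariance). A set $\Theta$ occurs if and only if it has a splitting system, in the sense of Definition \ref{split}, compatible with a map $\gamma\mapsto z\gamma z^\top$.}

This is the main result. The condition involves only affine functions on $\Gamma$ and $\Theta$.

2. (Theorem \ref{ito}) \textit{A $G$-It\^o process has stationary and independent increments if and only if its coefficients map $\Gamma$ onto a fixed set.}

3. (Theorem \ref{sym}) \textit{If $\Gamma$ is a segment, then $\dim\Theta\leq1$. If $\Gamma$ is centrally symmetric and $\dim\Gamma\geq2$, the sets of drifts realized by processes of finite variation are exactly the centrally symmetric compact convex sets.}

Thus two uncertain parameters can generate a mean uncertainty of arbitrarily large dimension, while one parameter cannot.

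4. (Theorems \ref{one} and \ref{closure}) \textit{For $d=1$, the processes with stationary and independent increments are exactly
\[
bt+v\langle B\rangle_t+z\int_0^t\eta_s\,dB_s\quad(|\eta|=1)\qquad\text{and}\qquad bt+vL_t ,
\]
where $b,v,z\in\R^n$ and $L$ is in the closure of $\{L(\eta):|\eta|=1\}$.}

5. (Theorem \ref{counter}) \textit{The closure cannot be omitted, so Song's conjecture is false.}

\medskip
The difficulty is that a process $K$ of finite variation need not have a density with respect to $dt$ and $d\langle B\rangle$. We replace the density by a set $J(K)$ of affine functions on $\Gamma$. These sets obey a sum rule, like the superjets in the theory of viscosity solutions \cite{CIL92}, and this gives the necessity of the splitting condition. For the sufficiency we iterate Blackwell's approachability argument \cite{Bl56} over all time scales.

Section 2 collects notation and known results. Section 3 proves the classification. Section 4 applies it to $G$-It\^o processes and to centrally symmetric $\Gamma$, including the case $d=1$. Section 5 deals with Song's conjecture.

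\section{Preliminary}

We refer to \cite{P10,DHP11} for the basic theory. Let $\Sym_d$ be the space of symmetric matrices, with $Q\cdot\gamma=\operatorname{tr}(Q\gamma)$. Throughout, $\Gamma\subset\Sym_d$ is a compact convex set of positive definite matrices with more than one point, and $G(Q)=\frac12\max_{\gamma\in\Gamma}Q\cdot\gamma$. On $\Omega_T=C_0([0,T];\R^d)$ we have the coordinate process $B$, its filtration $(\cF_t)$, the $G$-expectation $\E$ and its conditional versions $\E_t$. The space $L^p_G(\Omega_t)$ is the completion of the bounded Lipschitz cylinder variables under $\|\xi\|_p=\E[|\xi|^p]^{1/p}$. The space $M^p_G=M^p_G(0,T)$ is the completion of the corresponding step processes under $\E[\int_0^T|\eta_t|^pdt]^{1/p}$. We use the same symbols for vector-valued variables. We write $X_{s,t}=X_t-X_s$.

Let $\cP$ be the set of laws of $\int_0^\cdot\gamma_r^{1/2}dW_r$, where $W$ is a Brownian motion and $\gamma$ is progressively measurable with values in $\Gamma$. For $\xi\in L^1_G(\Omega_T)$ we have $\E[\xi]=\sup_{P\in\cP}E_P[\xi]$ and $E_P[\xi|\cF_s]\leq\E_s[\xi]$, and $P\mapsto E_P[\xi]$ is weakly continuous on $\cP$. Relations between random variables hold quasi-surely (q.s.), that is, $P$-a.s.\ for all $P\in\cP$. We identify processes that agree q.s.\ at each time. We write ``q.e.'' for ``$dt\otimes P$-a.e.\ for all $P\in\cP$''. Thus $a_t:=d\langle B\rangle_t/dt\in\Gamma$ q.e.

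A classical continuous supermartingale of finite variation is non-increasing. Hence, for a continuous process $K$ of finite variation with $K_t\in L^1_G(\Omega_t)$,
\begin{equation}\label{mono}
\E_s[K_{s,t}]\leq0\ \text{ for all } s<t\quad\Longrightarrow\quad K\text{ is non-increasing}.
\end{equation}

Let $\cA$ be the finite-dimensional space of affine functions on $\Gamma$, ordered pointwise, with positive cone $\cA_+$. For an $\cA$-valued $\phi\in M^1_G$ put
\[
I_{s,t}(\phi)=\int_s^t\phi_r(a_r)\,dr .
\]
The same notation is used for vector-valued affine maps. If $\phi_r(\gamma)=\eta_r\cdot\gamma+\zeta_r$, then $I_{s,t}(\phi)=\int_s^t\eta_r\cdot d\langle B\rangle_r+\int_s^t\zeta_rdr$. The martingale property of (\ref{Leta}), which holds for every $d$, reads
\begin{equation}\label{peng}
\E_s\Big[I_{s,t}(\phi)-\int_s^t\max\phi_r\,dr\Big]=0 .
\end{equation}

We call $q\in L^1_G(\Omega_s)$ \emph{simple} if it takes finitely many values. Every function of $q$ is then simple. Given variables $\xi^\lambda\in L^1_G(\Omega_T)$, we can paste them into $\xi^q=\sum_\lambda1_{\{q=\lambda\}}\xi^\lambda\in L^1_G(\Omega_T)$, and $\E_s[\xi^q]=\sum_\lambda1_{\{q=\lambda\}}\E_s[\xi^\lambda]$. The following consequence of non-degeneracy is essentially in \cite{HWZ16}.

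\begin{lemma}\label{simple}
Simple variables are dense in $L^1_G(\Omega_s)$.
\end{lemma}

\begin{proof}
Let $0<\alpha\leq\gamma_{ii}\leq\beta$ on $\Gamma$. The function $v(t,x)=t^{-\alpha/(2\beta)}e^{-x^2/(2\beta t)}$ satisfies $v_t\geq\frac a2v_{xx}$ for $a\in[\alpha,\beta]$. By It\^o's formula,
\[
\E\big[e^{-(B^i_t-c)^2/(2\beta\varepsilon)}\big]\leq(\varepsilon/t)^{\alpha/(2\beta)},\qquad t,\varepsilon>0,\ c\in\R.
\]
So $1_{\{B^i_t\leq c\}}$ is a limit in $\|\cdot\|_1$ of Lipschitz functions of $B^i_t$. It remains to truncate and round the arguments of a cylinder variable.
\end{proof}

\begin{definition}\label{sii}
An $\R^n$-valued process $X$ with $X_0=0$ and $X_t\in L^1_G(\Omega_t)$ has \emph{stationary and independent increments} if
\[
\E_s[f(X_{s,t})]=\E[f(X_{t-s})]\qquad\text{for all } s<t,\ f\in C_{b,Lip}(\R^n),
\]
and $\E[X^i_t]\to0$ as $t\downarrow0$ for each $i$.
\end{definition}

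\begin{remark}\label{rem}
This is independence with respect to the filtration, as in \cite[Definition 2.6 and Remark 2.7]{Song13}. By backward induction, $\E_{t_0}[g(X_{t_0,t_1},\dots,X_{t_{k-1},t_k})]$ is a constant depending only on $g\in C_{b,Lip}$ and on the lengths $t_{j+1}-t_j$. By truncation the same is true for Lipschitz $g$, and for polynomials if $X_t\in L^p_G$ for all $p$. In particular $t\mapsto\E[p\cdot X_t]$ is additive. The last condition in Definition \ref{sii} thus says that $\E[X^i_t]=\mu_it$. It can always be arranged by subtracting a deterministic additive function.
\end{remark}

\begin{definition}
Let $\Theta$ be a nonempty compact convex subset of a Euclidean space $V$, and $h_\Theta(\ell)=\max_{\theta\in\Theta}\ell\cdot\theta$. A \emph{$\Theta$-process} is a continuous $V$-valued process $Y$ with $Y_0=0$, $Y_t\in L^1_G(\Omega_t)$ and
\[
Y_{s,t}\in(t-s)\Theta,\qquad \E_s[\ell\cdot Y_{s,t}]=(t-s)h_\Theta(\ell)\qquad\text{for all } s<t,\ \ell\in V.
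\]
\end{definition}

For example, $\langle B\rangle$ is a $\Gamma$-process.

\begin{theorem}[\cite{STZ11,Song11a}; see \cite{HJPS14} for general $\Gamma$]\label{dec}
If $\xi\in L^\beta_G(\Omega_T)$ with $\beta>2$, then $\E_t[\xi]=\E[\xi]+\int_0^tZ_rdB_r+K_t$, where $Z\in M^2_G$ and $K$ is a continuous non-increasing $G$-martingale.
\end{theorem}

\begin{theorem}[\cite{BS91}]\label{BS}
Let $F:\R^n\times\Sym_n\to\R$ be Lipschitz, and non-decreasing in its second argument. For a sequence $\delta\to0$, let $T_\delta$ be monotone operators on $C_{b,Lip}(\R^n)$ commuting with translations and with the addition of constants. Suppose that $(T_\delta f-f)/\delta\to F(Df,D^2f)$ uniformly for every $f\in C^\infty_b$. Then, for $f\in C_{b,Lip}$, $T_\delta^kf\to u(t,\cdot)$ locally uniformly as $k\delta\to t$, where $u$ is the bounded viscosity solution of $u_t=F(Du,D^2u)$, $u(0,\cdot)=f$.
\end{theorem}

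Finally we recall Peng's dominated nonlinear expectations \cite[Chapter III and Appendix C]{P10}. Call $F:\Sym_d\to\R$ \emph{dominated} if $F(Q)-F(Q')\leq G(Q-Q')$ for all $Q,Q'$. Solving $u_t=F(D^2u)$ in place of the $G$-heat equation, backwards from time $t$ to time $s$, defines an operator $\cE^F_{s,t}$ on locally Lipschitz cylinder variables of polynomial growth. (Peng assumes $F(0)=0$; in general one adds $F(0)(t-s)$.) It satisfies
\begin{equation}\label{dom}
\cE^F_{s,t}[\xi]-\cE^F_{s,t}[\xi']\leq\E_s[\xi-\xi'],
\end{equation}
and so extends to a $1$-Lipschitz map $L^1_G(\Omega_t)\to L^1_G(\Omega_s)$. These maps are monotone in $\xi$ and in $F$, commute with the addition of elements of $L^1_G(\Omega_s)$, and satisfy $\cE^F_{r,s}\cE^F_{s,t}=\cE^F_{r,t}$.

\section{Classification of processes with stationary and independent increments}

We first reduce the problem to $\Theta$-processes.

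\begin{lemma}\label{mom}
If $X$ has stationary and independent increments, then $X_t\in L^p_G(\Omega_t)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
We may assume that $n=1$ and $\E[X_t]=0$, so that $X_t=\E_t[X_T]$. Fix $P\in\cP$ and put $t_j=jT/N$. Since $\E_t[|\xi|]$ is a $P$-supermartingale,
\begin{equation}\label{max}
P\big(\max_j\E_{t_j}[|\xi|]>R\big)\leq\|\xi\|_1/R,\qquad \xi\in L^1_G(\Omega_T).
\end{equation}
For a cylinder variable $\xi'$ the paths of $\E_t[\xi']$ are continuous. Applying (\ref{max}) to $X_T-\xi'$ shows that $\max_j|X_{t_j,t_{j+1}}|\to0$ in $P$-probability as $N\to\infty$.

Take $R>4\|X_T\|_1$ and a Lipschitz function $g$ with $1_{(R,\infty)}\leq g\leq1_{(R/2,\infty)}$. By Remark \ref{rem} and (\ref{max}),
\[
P\big(\max_{j\geq i}|X_{t_i,t_j}|>R\,\big|\,\cF_{t_i}\big)\leq\E\big[g(\max_{j\leq N-i}|X_{t_j}|)\big]\leq\tfrac12 .
\]
Let $\tau_0=0$, and let $\tau_{k+1}$ be the first grid time after $\tau_k$ at which $|X-X_{\tau_k}|>R$. Then $P(\tau_k\leq T)\leq2^{-k}$. If $\tau_k$ does not occur and all steps are at most $1$, then $|X_T|\leq k(R+1)$. Letting $N\to\infty$ gives $P(|X_T|>k(R+1))\leq2^{-k}$ for every $P$. Hence the truncations of $X_T$ converge in every $\|\cdot\|_p$, and the claim follows from $X_t=\E_t[X_T]$.
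\end{proof}

\begin{theorem}\label{LI}
An $\R^n$-valued process $X$ has stationary and independent increments if and only if
\[
X=M+A,\qquad M=\int_0^\cdot Z_rdB_r ,
\]
where $Z\in M^2_G$ is $\R^{n\times d}$-valued and $Y=(A,\langle M\rangle)$ is a $\Theta$-process for some $\Theta\subset\R^n\times\Sym_n$. In this case $u(t,x)=\E[f(x+X_t)]$ solves $u_t=h_\Theta(Du,\frac12D^2u)$, and $\Theta$ and the law of $X$ determine each other.
\end{theorem}

We call $\Theta$ the \emph{characteristic set} of $X$. For $d=n=1$ and under a third moment condition, the decomposition is \cite[Theorem 4.4]{Song13}, and our Step 1 adapts its proof.

\begin{proof}
{\bf Step 1.} Necessity. By Lemma \ref{mom}, Theorem \ref{dec} applies to $X^i_t-\mu_it$. So $X=M+A$ with $A$ continuous and $A^i_t-\mu_it$ non-increasing. Since $M$ is a symmetric $G$-martingale, $\E_s[-A^i_{s,t}]=\E[-X^i_{t-s}]$. This additive function of $t-s$ is bounded below, hence linear. By (\ref{mono}), $A$ is Lipschitz with a deterministic constant.

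For a partition $(t_j)$ of $[s,t]$, let $\underline r$ be the last partition point before $r$. Then
\[
\sum_jX_{t_j,t_{j+1}}X_{t_j,t_{j+1}}^\top-\langle M\rangle_{s,t}=U+U^\top,\qquad U=\int_s^tX_{\underline r,r}\,dX_r^\top .
\]
The B-D-G and Cauchy--Schwarz inequalities give $\|U\|_1\leq C\|\sup_r|X_{\underline r,r}|\|_2$. This tends to $0$ with the mesh, as one sees by approximating $Z$ by bounded step processes. By Remark \ref{rem}, for $\ell=(p,Q)$ the quantity
\[
\E_s[\ell\cdot Y_{s,t}]=\E_s[p\cdot X_{s,t}+Q\cdot\langle M\rangle_{s,t}]
\]
is therefore a constant depending only on $t-s$. It is additive and bounded, so it equals $(t-s)h(\ell)$. The function $h$ is sublinear, hence the support function of a compact convex set $\Theta$. By (\ref{mono}), $Y_{s,t}\in(t-s)\Theta$.

{\bf Step 2.} Sufficiency. As $Y$ is Lipschitz, $\E_s[|X_{s,r}|]\leq C\sqrt{r-s}$. For $f\in C_b^\infty$, It\^o's formula then gives
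\begin{equation}\label{gen}
\big|\E_s[f(x+X_{s,s+\delta})]-f(x)-\delta\,h_\Theta\big(Df(x),\tfrac12D^2f(x)\big)\big|\leq C_f\delta^{3/2}.
\end{equation}
Let $\overline T_\delta f(x)$ be the least constant that bounds $\E_s[f(x+X_{s,s+\delta})]$ from above q.s.\ for all $s$, and let $\underline T_\delta f(x)$ be the greatest such lower bound. Conditioning successively, with $\delta=(t-s)/k$, we get
\[
\underline T_\delta^kf(x)\leq\E_s[f(x+X_{s,t})]\leq\overline T_\delta^kf(x).
\]
The function $h_\Theta$ is non-decreasing in $Q$, because $h_\Theta(0,Q)\leq0$ for $Q\leq0$. By (\ref{gen}) and Theorem \ref{BS}, both bounds converge to $u(t-s,x)$. So $X$ has stationary and independent increments, and its law is determined by $\Theta$. Conversely, (\ref{gen}) recovers $\Theta$ from the law.
\end{proof}

In particular, the $\Theta$-processes are exactly the processes of finite variation with stationary and independent increments. We now describe the sets that occur.

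\begin{definition}\label{split}
A \emph{splitting system} for a nonempty compact convex set $\Theta\subset V$ is a family $(S_\ell)_{\ell\in V}$ of subsets of $\cA$ such that

(S1) $0\in S_0$, and $S_{c\ell}=cS_\ell$ for $c>0$;

(S2) every $\phi\in S_\ell$ satisfies $\max\phi\geq\max_{\theta\in\Theta}\ell\cdot\theta$ and $\min\phi\geq\min_{\theta\in\Theta}\ell\cdot\theta$;

(S3) $S_{\ell+\ell'}\subset S_\ell+S_{\ell'}$ for all $\ell,\ell'$.
\end{definition}

Each $S_\ell$ is nonempty, since $0\in S_\ell+S_{-\ell}$. If $\Theta=\psi(\Gamma)$ for an affine map $\psi$, then $S_\ell=\{\ell\cdot\psi\}$ is a splitting system. We shall see that there are many other examples.

The proof of necessity starts with a product formula in the spirit of Nisio \cite{Ni76}.

\begin{lemma}\label{trotter}
Let $F_1,F_2,\dots$ be dominated, with $F=\sup_iF_i$ finite. Let $\xi\in L^1_G(\Omega_t)$ and $t_j=s+j2^{-k}(t-s)$, and define
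\[
\xi^k_{2^k}=\xi,\qquad \xi^k_j=\max_{i\leq k}\cE^{F_i}_{t_j,t_{j+1}}[\xi^k_{j+1}].
\]
Then $\xi^k_0\to\cE^F_{s,t}[\xi]$ in $L^1_G$. The same holds with $\inf$ and $\min$ in place of $\sup$ and $\max$.
\end{lemma}

\begin{proof}
The function $F$ is dominated, and all the maps involved are $1$-Lipschitz for $\|\cdot\|_1$. So we may take a bounded Lipschitz cylinder variable $\xi$ whose observation times in $(s,t)$ belong to one of the partitions. Treat the intervals between these times from right to left, using the Lipschitz property again. This reduces the claim to $\xi=g(\zeta,B_{s,t})$, where $\zeta$ is a vector of values of $B$ up to time $s$.

Let $T^i_\delta$ be the solution operator of $u_t=F_i(D^2u)$. For a quadratic polynomial $q$ we have $T^i_\delta q=q+\delta F_i(D^2q)$. Comparing $f\in C^\infty_b$ with its Taylor polynomial by means of (\ref{dom}), we obtain
\[
|T^i_\delta f-f-\delta F_i(D^2f)|\leq C_f\delta^{3/2}
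\]
uniformly in $i$. Also $\max_{i\leq k}F_i\to F$ locally uniformly. Hence Theorem \ref{BS} applies to $T_\delta=\max_{i\leq k}T^i_\delta$, $\delta=2^{-k}(t-s)$, and gives the convergence for each fixed value of $\zeta$. The iterates are Lipschitz in $\zeta$ uniformly in $k$, so they converge in $L^1_G$. The proof for minima is identical.
\end{proof}

For $S\subset\cA$, an \emph{$S$-strategy} on $[s,t]$ is a step process $\sum_j\phi_j1_{(t_j,t_{j+1}]}$, where $(t_j)$ is a partition of $[s,t]$ and each $\phi_j\in L^1_G(\Omega_{t_j})$ is simple with values in $S$. Strategies can be concatenated, and pasted along a simple variable in $L^1_G(\Omega_s)$. We measure errors by the monotone sublinear functional
\[
[\xi]_s=\|(\E_s[\xi])^+\|_1\leq\|\xi^+\|_1 .
\]
An \emph{upper set} is a nonempty closed set $S\neq\cA$ with $S+\cA_+=S$. For $\psi\in\cA$ and an upper set $S$, put
\[
F_\psi(Q)=\max_{\gamma\in\Gamma}\big(\psi(\gamma)+\tfrac12Q\cdot\gamma\big),
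\]
\begin{equation}\label{FS}
F_S(Q)=\inf_{\psi\in S}F_\psi(Q)=\min\big\{c\in\R:\ (\gamma\mapsto c-\tfrac12Q\cdot\gamma)\in S\big\}.
\end{equation}
These functions are finite and dominated.

\begin{lemma}\label{game}
For an upper set $S$ and $\xi\in L^1_G(\Omega_t)$,
\[
\inf_\phi\,[\xi+I_{s,t}(\phi)]_s=\big\|(\cE^{F_S}_{s,t}[\xi])^+\big\|_1 ,
\]
where $\phi$ runs over the $S$-strategies on $[s,t]$.
\end{lemma}

\begin{proof}
If $\psi(\gamma)=\frac12Q_0\cdot\gamma+c$, then $F_\psi(Q)=G(Q+Q_0)+c$. Adding $\frac12Q_0\cdot xx^\top-ct$ to a solution of $u_t=F_\psi(D^2u)$ gives a solution of the $G$-heat equation. Since $BB^\top-\langle B\rangle$ is a symmetric $G$-martingale, it follows that
\[
\cE^{F_\psi}_{s,t}[\xi]=\E_s[\xi+I_{s,t}(\psi)] .
\]
As $F_\psi\geq F_S$ for $\psi\in S$, pasting and backward induction give $\E_s[\xi+I_{s,t}(\phi)]\geq\cE^{F_S}_{s,t}[\xi]$ for every $S$-strategy.

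For the other inequality, take a dense sequence $(\psi_i)$ in $S$, and use Lemma \ref{trotter} with minima and $F_i=F_{\psi_i}$. For fixed $k$ and $j$, approximate the vector $(\cE^{F_i}_{t_j,t_{j+1}}[\xi^k_{j+1}])_{i\leq k}$ by a simple one, and let $\phi_j=\psi_i$ where $i$ is the index of the smallest coordinate of the latter. Then
\[
e_j=\E_{t_j}[\xi^k_{j+1}+I_{t_j,t_{j+1}}(\phi_j)]-\xi^k_j
\]
is as small as we wish in $L^1_G$, and $\|\E_s[\xi+I_{s,t}(\phi)]-\xi^k_0\|_1\leq\sum_j\|e_j\|_1$. Now let $k\to\infty$.
\end{proof}

By a \emph{Lipschitz process} we mean a real process $K$ with $K_t\in L^1_G(\Omega_t)$ and $|K_{s,t}|\leq C(t-s)$ for a constant $C$. For an upper set $S$ we write $K\succeq S$ if
\[
\inf_\phi\,[I_{s,t}(\phi)-K_{s,t}]_s=0\qquad\text{for all } s<t,
\]
the infimum being over $S$-strategies. By Lemma \ref{game}, this is equivalent to $\cE^{F_S}_{s,t}[-K_{s,t}]\leq0$ for all $s<t$. The first form behaves well under sums, and the second under intersections.

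\begin{proposition}\label{jet}
For every Lipschitz process $K$ there is a smallest upper set $J(K)$ with $K\succeq J(K)$. It has the following properties.

(a) If $\psi\in\cA$ and $K_{s,t}\geq I_{s,t}(\psi)$ for all $s<t$, then $J(K)\subset\psi+\cA_+$. In particular $J(K)$ is bounded below.

(b) If $\E_s[K_{s,t}]\geq\mu(t-s)$ for all $s<t$, then $\max\phi\geq\mu$ for all $\phi\in J(K)$.

(c) $J(cK)=cJ(K)$ for $c>0$, and $J(K+K')\subset J(K)+J(K')$.
\end{proposition}

\begin{proof}
Let $C$ be a Lipschitz constant of $K$. Then $K\succeq-C+\cA_+$. If $K\succeq S$, then
\[
0\geq\cE^{F_S}_{0,T}[-K_{0,T}]\geq(F_S(0)-C)T,
\]
so the constant $C$ belongs to $S$. Thus the intersection $J(K)$ of all such $S$ is an upper set. By the Lindel\"of property it is the intersection of a sequence $S_1,S_2,\dots$ of them, and $F_{J(K)}=\sup_iF_{S_i}$ by (\ref{FS}). Apply Lemma \ref{trotter} with $F_i=F_{S_i}$ and $\xi=-K_{s,t}$. Backward induction gives $\xi^k_j\leq-K_{s,t_j}$. In the limit $\cE^{F_{J(K)}}_{s,t}[-K_{s,t}]\leq0$, that is, $K\succeq J(K)$.

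For (a), the constant strategy $\psi$ shows that $K\succeq\psi+\cA_+$. For (b), let $S=\{\phi:\max\phi\geq\mu\}$. Then $F_S(Q)=\mu-G(-Q)$, so
\[
\cE^{F_S}_{s,t}[-K_{s,t}]=\mu(t-s)-\E_s[K_{s,t}]\leq0 .
\]
For (c), the set $J(K)+J(K')$ is closed and bounded below, because both summands are. So it is an upper set, and it suffices to scale and to add strategies.
\end{proof}

Fix $\gamma_0$ in the relative interior of $\Gamma$. Call $P\in\cP$ \emph{interior} if, for some $\varepsilon\in(0,1]$, we have $a_t\in(1-\varepsilon)\Gamma+\varepsilon\gamma_0$ for $dt\otimes P$-a.e.\ $(t,\omega)$. Replacing a control $\gamma_r$ by $(1-\varepsilon)\gamma_r+\varepsilon\gamma_0$ shows that interior laws are weakly dense in $\cP$.

\begin{proposition}\label{nec}
Let $Y=(Y',Y'')$ be a $\Theta$-process in $V'\times V''$, where either factor may be trivial. Suppose that $Y''_t=I_{0,t}(H)$, where $H\in M^1_G$ takes values in the affine maps $\Gamma\to V''$. Let $P$ be interior, and let $\psi$ be in the essential range of $H$ under $dt\otimes P$. Then $\Theta$ has a splitting system such that $S_{(0,q)}\subset q\cdot\psi+\cA_+$ for all $q\in V''$.
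\end{proposition}

\begin{proof}
{\bf Step 1.} Put $U_t=\int_0^t(|H_r-\psi|\wedge1)\,dr$. We claim that $0\in J(U)$.

By Proposition \ref{jet}(a), $J(U)\subset\cA_+$. On $\cA_+$ the functional $\phi\mapsto\phi(\gamma_0)$ vanishes only at $0$. So if the claim fails, $\phi(\gamma_0)\geq c>0$ on the closed set $J(U)$. Every $J(U)$-strategy then satisfies $I_{s,t}(\phi)\geq\varepsilon c(t-s)$ $P$-a.s., whence
\[
\varepsilon c(t-s)-E_P[U_{s,t}|\cF_s]\leq\E_s[I_{s,t}(\phi)-U_{s,t}]\qquad P\text{-a.s.}
\]
Since $U\succeq J(U)$, the process $U_t-\varepsilon ct$ is a $P$-submartingale. Being continuous and of finite variation, it is non-decreasing. Thus $|H-\psi|\geq\varepsilon c$ holds $dt\otimes P$-a.e., contrary to the choice of $\psi$.

{\bf Step 2.} By Proposition \ref{jet}(c), the sets $J(\ell\cdot Y+kU)$ decrease as $k\geq0$ increases. Define
\[
S_\ell=\bigcap_{k>0}J(\ell\cdot Y+kU).
\]
Then (S1) follows from Step 1 and homogeneity. As $S_\ell\subset J(\ell\cdot Y)$, (S2) follows from Proposition \ref{jet}(a),(b).

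Let $\phi\in S_{\ell+\ell'}$. For each $k$ we can write $\phi=\phi_k+\phi_k'$ with $\phi_k\in J(\ell\cdot Y+kU)$ and $\phi'_k\in J(\ell'\cdot Y+kU)$. Both sequences are bounded below and have a fixed sum, so they are bounded. A limit point gives (S3).

Finally, $H_r(a_r)$ is bounded because $Y$ is Lipschitz. Hence $q\cdot Y''_{s,t}+kU_{s,t}\geq I_{s,t}(q\cdot\psi)$ for large $k$, and Proposition \ref{jet}(a) gives the last assertion.
\end{proof}

We turn to the construction of processes. The next lemma is Blackwell's argument \cite{Bl56}, arranged so that all choices stay in $L^1_G$. Let $\cC$ be a closed convex cone in a Euclidean space, with polar cone $\cC^\circ=\{\lambda:\lambda\cdot u\leq0\text{ for all }u\in\cC\}$. An \emph{$N$-net} is a finite set $\Lambda\subset\cC^\circ$ such that every point of $\cC^\circ$ of norm at most $N$ is within $1/8$ of $\Lambda$.

\begin{lemma}\label{steer}
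Let $\Lambda$ be an $N$-net, $b>0$ and $t_0<\dots<t_N$. Suppose that, for $j<N$ and $\lambda\in\Lambda$, the vectors $\xi^\lambda_j\in L^1_G(\Omega_{t_{j+1}})$ satisfy
\[
|\xi^\lambda_j|\leq b,\qquad[\lambda\cdot\xi^\lambda_j]_{t_j}\leq\frac{b}{4\,\#\Lambda}.
\]
Then there are simple $\Lambda$-valued $q_j\in L^1_G(\Omega_{t_j})$ such that $R_k=\sum_{j<k}\xi_j^{q_j}$ satisfies $\E[\dist(R_k,\cC)^2]\leq2kb^2$ for $k\leq N$.
\end{lemma}

\begin{proof}
We may take $b=1$. Let $\Pi$ be the projection on $\cC$. Given $R_j$, put $p_j=R_j-\Pi R_j$. Then $p_j\in\cC^\circ$ and $|p_j|=\dist(R_j,\cC)\leq N$. By Lemma \ref{simple} there is a simple $\Lambda$-valued $q_j$ with $\|p_j-q_j\|_1\leq1/4$. Hence
\[
\E[p_j\cdot\xi_j^{q_j}]\leq\tfrac14+\sum_{\lambda\in\Lambda}[\lambda\cdot\xi^\lambda_j]_{t_j}\leq\tfrac12 .
\]
Since $|p_{j+1}|\leq|p_j+\xi_j^{q_j}|$, we get $\E[|p_{j+1}|^2]\leq\E[|p_j|^2]+2$.
\end{proof}

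Now let $(S_\ell)$ be a splitting system for $\Theta\subset V$. Fix an orthonormal basis $(e_i)$ of $V$ and a cube $\Delta=[-\rho,\rho]^{\dim V}\supset\Theta$, with $\rho>0$. For a finite set $\Lambda\subset V$, call $y\in L^1_G(\Omega_t)$ \emph{$(\Lambda,\varepsilon)$-good on $[s,t]$} if $y\in(t-s)\Delta$ and, for each $\ell\in\Lambda$, some $S_\ell$-strategy $\phi$ on $[s,t]$ satisfies
\[
\|(I_{s,t}(\phi)-\ell\cdot y)^+\|_1\leq\varepsilon .
\]
Good variables on adjacent intervals can be added. Good variables on $[s,t]$ can be pasted along a simple variable in $L^1_G(\Omega_s)$. In both cases the result is good, with error at most the sum of the errors.

\begin{lemma}\label{block}
Let $\ell_0\in V$ and let $\phi^0$ be an $S_{\ell_0}$-strategy on $[s,t]$. For every finite $\Lambda\subset V$ and $\varepsilon>0$ there is a $(\Lambda,\varepsilon)$-good $y$ on $[s,t]$ with $\|(\ell_0\cdot y-I_{s,t}(\phi^0))^+\|_1\leq\varepsilon$.
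\end{lemma}

\begin{proof}
By adding and pasting finitely many pieces, we may assume that $\phi^0$ is a constant $\phi_0\in S_{\ell_0}$. We may also assume that $\Lambda=\{\ell_1,\dots,\ell_m\}$ contains all $\pm e_i$. Consider the polyhedral cone
\[
\cC=\big\{(-\ell_0\cdot y,\ \ell_1\cdot y,\dots,\ell_m\cdot y):y\in V\big\}-\R_+^{m+1}.
\]
Its polar cone consists of the $\lambda\in\R^{m+1}_+$ with $\lambda_0\ell_0=\sum_{i\geq1}\lambda_i\ell_i$.

{\bf Step 1.} Let $\lambda\in\cC^\circ$. By (S1) and (S3), $\lambda_0\phi_0=\sum_{i\geq1}\psi_i$ with $\psi_i\in S_{\lambda_i\ell_i}$. If $\lambda_i>0$, put $\phi_i=\psi_i/\lambda_i\in S_{\ell_i}$. If $\lambda_i=0$, then $\psi_i\geq0$ by (S2), and we take any $\phi_i\in S_{\ell_i}$. The affine map $v=(-\phi_0,\phi_1,\dots,\phi_m)$ satisfies $\lambda\cdot v\leq0$ on $\Gamma$.

Fix $\kappa>0$ and write $\mathbf 1=(1,\dots,1)$. For $\lambda\neq0$ we have $\lambda\cdot(v-\kappa\mathbf 1)<0$ on $\Gamma$, and this persists for nearby $\lambda$. By compactness of the unit sphere of $\cC^\circ$, we can choose maps $v^\lambda$ of the above form, all from one finite set, such that $\lambda\cdot(v^\lambda-\kappa\mathbf 1)\leq0$ for every $\lambda\in\cC^\circ$.

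{\bf Step 2.} Divide $[s,t]$ into $N$ equal parts. Apply Lemma \ref{steer}, with any $N$-net, to $\xi^\lambda_j=I_{t_j,t_{j+1}}(v^\lambda-\kappa\mathbf 1)$ and $b=C_\kappa/N$. We obtain $S_{\ell_i}$-strategies $\phi^i$ such that
\[
w=\big(-I_{s,t}(\phi_0),I_{s,t}(\phi^1),\dots,I_{s,t}(\phi^m)\big)
\]
satisfies $\|\dist(w,\cC)\|_1\leq\kappa T\sqrt{m+1}+C_\kappa\sqrt{2/N}$. This is arbitrarily small if we choose first $\kappa$ and then $N$.

Approximate $w$ by a simple vector and project the latter on $\cC$. For each of the finitely many resulting values, choose a point of $V$ as in the definition of $\cC$. This gives a simple $y'\in L^1_G(\Omega_t)$ and an error $e\geq0$, arbitrarily small in $L^1_G$, with
\[
\ell_0\cdot y'\leq I_{s,t}(\phi_0)+e,\qquad I_{s,t}(\phi^i)\leq\ell_i\cdot y'+e\quad(1\leq i\leq m).
\]
Using the vectors $\pm e_i$ and (S2), we see that each coordinate of $y'$ has modulus at most $\rho(t-s)+e$. So the projection $y$ of $y'$ on $(t-s)\Delta$ satisfies $|y-y'|\leq e\sqrt{\dim V}$. It has the required properties once $\|e\|_1$ is small enough.
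\end{proof}

\begin{proposition}\label{suf}
If $\Theta$ has a splitting system, then a $\Theta$-process $Y$ exists. Given a finite set $\Lambda_*\subset V$, it can be chosen so that $\ell\cdot Y_{s,t}\geq I_{s,t}(\psi)$ whenever $\ell\in\Lambda_*$ and $S_\ell\subset\psi+\cA_+$.
\end{proposition}

\begin{proof}
Choose finite sets $\Lambda_*\subset\Lambda_0\subset\Lambda_1\subset\cdots$ with dense union in $V$, such that $\Lambda_k$ is a $2^k$-net for the cone $\cC=\{0\}$. Put
\[
b_k=2^{-k}T\operatorname{diam}\Delta,\qquad \varepsilon_k=\min\Big\{4^{-k},\frac{b_k}{12\,\#\Lambda_k}\Big\}.
\]

{\bf Step 1.} We construct processes $Y^k$, starting at $0$ and defined on the grid $D_k=\{j2^{-k}T:0\leq j\leq2^k\}$, whose increment over each interval of $D_k$ is $(\Lambda_k,\varepsilon_k)$-good, and such that
\begin{equation}\label{cauchy}
\|Y^{k+1}_t-Y^k_t\|_2\leq C2^{-k/2},\qquad t\in D_k .
\end{equation}

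Lemma \ref{block} with $\ell_0=0$ and $\phi^0=0$ provides $Y^0$. Suppose that $Y^k$ is given. Let $[t_j,t_{j+1}]$ be an interval of $D_k$ and let $\lambda\in\Lambda_k$. There is an $S_\lambda$-strategy $\phi$ with
\[
\|(I_{t_j,t_{j+1}}(\phi)-\lambda\cdot Y^k_{t_j,t_{j+1}})^+\|_1\leq\varepsilon_k .
\]
Apply Lemma \ref{block} on each half of the interval, with $\ell_0=\lambda$, $\phi^0=\phi$, $\Lambda=\Lambda_{k+1}$ and $\varepsilon=\varepsilon_{k+1}/\#\Lambda_k\leq\varepsilon_k$. This gives $y^\lambda_{j,1}$ and $y^\lambda_{j,2}$. The vector
\[
\xi^\lambda_j=y^\lambda_{j,1}+y^\lambda_{j,2}-Y^k_{t_j,t_{j+1}}
\]
satisfies $|\xi^\lambda_j|\leq b_k$ and $\|(\lambda\cdot\xi^\lambda_j)^+\|_1\leq3\varepsilon_k\leq b_k/(4\,\#\Lambda_k)$. Let $q_j$ be given by Lemma \ref{steer}, and let $Y^{k+1}$ have the increments $y^{q_j}_{j,1}$ and $y^{q_j}_{j,2}$ on the two halves. By pasting, these are $(\Lambda_{k+1},\varepsilon_{k+1})$-good. Moreover $\|Y^{k+1}_t-Y^k_t\|_2^2\leq2^{k+1}b_k^2$ on $D_k$, which is (\ref{cauchy}).

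{\bf Step 2.} By (\ref{cauchy}), $Y_t=\lim_kY^k_t$ exists in $L^1_G(\Omega_t)$ for $t\in\bigcup_kD_k$. Since $Y_{s,t}\in(t-s)\Delta$, the process $Y$ extends continuously to $[0,T]$, with $Y_t\in L^1_G(\Omega_t)$. For $\ell\in\Lambda_k$ and $s<t$ in $D_k$, concatenation gives an $S_\ell$-strategy $\phi$ with
\begin{equation}\label{lower}
\|(I_{s,t}(\phi)-\ell\cdot Y_{s,t})^+\|_1\leq2^k\varepsilon_k+C|\ell|2^{-k/2}.
\end{equation}
By (S2) and (\ref{peng}), $I_{s,t}(\phi)\geq-(t-s)h_\Theta(-\ell)$ and $\E_s[I_{s,t}(\phi)]\geq(t-s)h_\Theta(\ell)$. Letting $k\to\infty$ in (\ref{lower}), we obtain the same two inequalities for $\ell\cdot Y_{s,t}$. By continuity they hold for all $\ell,s,t$. The first says that $Y_{s,t}\in(t-s)\Theta$, and this forces equality in the second. The last assertion of the proposition also follows from (\ref{lower}).
\end{proof}

\begin{theorem}[Classification]\label{main}
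(i) For a nonempty compact convex set $\Theta\subset V$, a $\Theta$-process exists if and only if $\Theta$ has a splitting system.

(ii) A nonempty compact convex set $\Theta\subset\R^n\times\Sym_n$ is the characteristic set of a process with stationary and independent increments if and only if there are $z\in\R^{n\times d}$ and a splitting system for $\Theta$ such that
\[
\phi(\gamma)\geq Q\cdot(z\gamma z^\top)\qquad\text{for all } Q\in\Sym_n,\ \phi\in S_{(0,Q)},\ \gamma\in\Gamma .
\]
The process can then be chosen with martingale part $zB$.
\end{theorem}

\begin{proof}
Part (i) follows from Proposition \ref{nec}, with $V''=\{0\}$, and Proposition \ref{suf}.

For the necessity in (ii), take $Y=(A,\langle M\rangle)$ from Theorem \ref{LI}. Then $\langle M\rangle_t=I_{0,t}(H)$ with $H_r(\gamma)=Z_r\gamma Z_r^\top$, and $H\in M^1_G$. Fix an interior law. Almost every value of $H$ lies in its essential range, so this range contains a map $\gamma\mapsto z\gamma z^\top$. Apply Proposition \ref{nec}.

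For the sufficiency, let $\Lambda_*$ consist of the vectors $(0,\pm Q)$, with $Q$ in a basis of $\Sym_n$. Proposition \ref{suf} gives a $\Theta$-process $(A,Y'')$ with $Y''=z\langle B\rangle z^\top$. By Theorem \ref{LI}, $X=zB+A$ is the required process.
\end{proof}

\section{Characterization of generalized $G$-Brownian motions}

By Theorem \ref{LI} and the B-D-G inequality, a process with stationary and independent increments satisfies $\E[|X_t|^3]=O(t^{3/2})$. So it is automatically a generalized $G$-Brownian motion in Peng's sense. We first determine which $G$-It\^o processes are of this kind.

\begin{theorem}\label{ito}
Let $X_t=\int_0^tZ_rdB_r+I_{0,t}(H)$, where $Z\in M^2_G$ and $H\in M^1_G$ takes values in the affine maps $\Gamma\to\R^n$. Then $X$ has stationary and independent increments if and only if, for some fixed set $\Theta$,
\[
\{(H_t(\gamma),Z_t\gamma Z_t^\top):\gamma\in\Gamma\}=\Theta\qquad\text{q.e.}
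\]
In that case $\Theta$ is the characteristic set of $X$.
\end{theorem}

\begin{proof}
Put $\tilde H_t(\gamma)=(H_t(\gamma),Z_t\gamma Z_t^\top)$. By Theorem \ref{LI} and the uniqueness of the semimartingale decomposition, we must show that $I_{0,\cdot}(\tilde H)$ is a $\Theta$-process if and only if $\tilde H_t(\Gamma)=\Theta$ q.e. The ``if'' part is (\ref{peng}).

Conversely, let $P$ be interior and let $\psi$ be in the essential range of $\tilde H$ under $dt\otimes P$. Proposition \ref{nec}, with $V'=\{0\}$, gives a splitting system with $S_\ell\subset\ell\cdot\psi+\cA_+$. Since $0\in S_\ell+S_{-\ell}$, we have $\ell\cdot\psi\in S_\ell$ for all $\ell$. Then (S2) for $\ell$ and $-\ell$ gives $\max(\ell\cdot\psi)=h_\Theta(\ell)$. So $\psi$ belongs to the closed set $\Psi$ of affine maps that send $\Gamma$ onto $\Theta$.

The variable $\int_0^T\dist(\tilde H_t,\Psi)\,dt\in L^1_G(\Omega_T)$ thus has mean zero under every interior law. By weak continuity it has mean zero under every $P\in\cP$.
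\end{proof}

For $d=n=1$ this contains \cite[Theorems 3.2, 3.6 and 4.1]{Song13}. Next we solve the splitting condition when $\Gamma$ is centrally symmetric. This covers $d=1$, the matrix intervals $\{\underline\Sigma\leq\gamma\leq\overline\Sigma\}$, and boxes of diagonal matrices.

\begin{theorem}\label{sym}
Let $\Gamma$ be centrally symmetric, and let $\Theta\subset V$ be nonempty, compact and convex.

(i) If $\dim\Gamma=1$, a $\Theta$-process exists if and only if $\dim\Theta\leq1$.

(ii) If $\dim\Gamma\geq2$, a $\Theta$-process exists if and only if $\Theta$ is centrally symmetric.
\end{theorem}

\begin{proof}
Let $\gamma_0$ be the centre of $\Gamma$. Write $\ell\cdot\Theta=[c(\ell)-w(\ell),c(\ell)+w(\ell)]$. Then $c$ is odd and continuous, and $w$ is a seminorm. We use Theorem \ref{main}(i).

{\bf Step 1.} Suppose that $\Theta$ has a splitting system, and let $\ell_1+\ell_2+\ell_3=0$. Then $0=\phi_1+\phi_2+\phi_3$ with $\phi_i\in S_{\ell_i}$. By symmetry and (S2),
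\begin{equation}\label{centre}
\phi_i(\gamma_0)=\tfrac12(\max\phi_i+\min\phi_i)\geq c(\ell_i).
\end{equation}
Hence $\sum_ic(\ell_i)\leq0$. Changing the signs of the $\ell_i$ gives $\sum_ic(\ell_i)=0$. So $c$ is linear, say $c(\ell)=\ell\cdot\theta_0$, and $\Theta-\theta_0$ has the even support function $w$. Thus $\Theta$ is centrally symmetric. Moreover equality holds in (\ref{centre}), so (S2) gives $\phi_i(\Gamma)=\ell_i\cdot\Theta$.

{\bf Step 2.} Let $\Gamma$ be a segment with an endpoint $\gamma_1$. Points and segments are affine images of $\Gamma$, so they occur. Suppose that $\dim\Theta\geq2$. Then $w$ is a norm on some plane, and its unit circle is connected. So there are $\ell_1+\ell_2+\ell_3=0$ with all $w(\ell_i)=1$. If $\Theta$ had a splitting system, Step 1 would give three numbers $\phi_i(\gamma_1)-\phi_i(\gamma_0)\in\{-1,1\}$ with sum zero, which is impossible.

{\bf Step 3.} Let $\dim\Gamma\geq2$ and let $\Theta$ be centrally symmetric. Adding a linear drift, we may assume that $c=0$. The space $\cA_0=\{\phi\in\cA:\phi(\gamma_0)=0\}$ has dimension at least two, and $\|\phi\|=\max\phi=-\min\phi$ is a norm on it. Put
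\[
S_\ell=\{\phi\in\cA_0:\|\phi\|=w(\ell)\}.
\]
Clearly (S1) and (S2) hold. Let $\phi\in S_{\ell+\ell'}$. On the connected set $S_\ell$, the function $\psi\mapsto\|\phi-\psi\|$ takes the values $|w(\ell+\ell')-w(\ell)|$ and $w(\ell+\ell')+w(\ell)$. So it takes the intermediate value $w(\ell')$. This is (S3).
\end{proof}

\begin{remark}
Let $d=2$ and let $\Gamma$ be a rectangle of diagonal matrices. By (ii), for every $n$ there is a $\Theta$-process with $\Theta$ the Euclidean unit ball of $\R^n$. For $n\geq2$ the ball is not an affine image of $\Gamma$. By Theorem \ref{ito}, no such process is a $G$-It\^o process.
\end{remark}

For $d=1$ write $\Gamma=[\underline\sigma^2,\overline\sigma^2]$, and let $\cK$ be the set of all $[\underline\sigma^2-\overline\sigma^2,0]$-processes. We identify $\cK$ in Theorem \ref{closure}.

\begin{theorem}\label{one}
Let $d=1$. An $\R^n$-valued process $X$ has stationary and independent increments if and only if it has one of the following forms, with $b,v,z\in\R^n$:

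(a) $X_t=bt+v\langle B\rangle_t+z\int_0^t\eta_rdB_r$, where $z\neq0$, $\eta\in M^2_G$ and $|\eta|=1$;

(b) $X_t=bt+vL_t$, where $L\in\cK$.
\end{theorem}

\begin{proof}
The sufficiency follows from Theorems \ref{ito} and \ref{LI}. For the necessity, write $X=M+A$ as in Theorem \ref{LI}. By Theorem \ref{sym}(i), $\dim\Theta\leq1$.

The process $\langle M\rangle$ is a linear image of a $\Theta$-process, so it has stationary and independent increments. By Theorem \ref{ito}, the segment $\{\gamma Z_tZ_t^\top:\gamma\in\Gamma\}$ is q.e.\ equal to the projection of $\Theta$ on $\Sym_n$. Hence $Z_tZ_t^\top=zz^\top$ q.e.\ for a fixed vector $z$.

If $z\neq0$, then $Z=z\eta$ with $\eta=z\cdot Z/|z|^2\in M^2_G$ and $|\eta|=1$. The segment $\Theta$ projects injectively on $\Sym_n$, so $\Theta=\{(b+\gamma v,\gamma zz^\top):\gamma\in\Gamma\}$ for some $b,v$. Since $(A_t,\langle B\rangle_tzz^\top)\in t\Theta$, we get $A_t=bt+v\langle B\rangle_t$, which is (a). If $z=0$, then $X=A$, and an affine parametrization of $\Theta$ by $[\underline\sigma^2-\overline\sigma^2,0]$ gives (b).
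\end{proof}

\section{$G$-martingales with finite variation and Song's conjecture}

In this section, limits of processes are taken in the norm $\E[\sup_t|K_t|]$.

\begin{theorem}\label{closure}
Let $d$ be arbitrary, let $\nu<\mu$, and put $S=\{\phi\in\cA:\phi(\Gamma)=[\nu,\mu]\}$. The $[\nu,\mu]$-processes are exactly the limits of the processes $I_{0,\cdot}(\phi)$ with $\phi\in M^1_G$ taking values in $S$. In particular, for $d=1$,
\[
\cK=\overline{\{L(\eta):\eta\in M^1_G,\ |\eta|=1\}},
\]
and the $G$-martingales of finite variation with stationary and independent increments are exactly the processes $cL$ with $c\geq0$ and $L\in\cK$.
\end{theorem}

\begin{proof}
By (\ref{peng}) each such $I_{0,\cdot}(\phi)$ is a $[\nu,\mu]$-process, and this property passes to limits.

Conversely, let $K$ be a $[\nu,\mu]$-process. By Proposition \ref{jet}, each $\phi\in J(K)$ satisfies $\min\phi\geq\nu$ and $\max\phi\geq\mu$. Hence it dominates an element of $S$. Indeed, if $\phi$ is constant, any element of $S$ will do. Otherwise, compose $\phi$ with the increasing affine map of $[\min\phi,\max\phi]$ onto $[\nu,\mu]$.

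So on any interval there is an $S$-strategy $\phi^+$ with $[I_{s,t}(\phi^+)-K_{s,t}]_s$ arbitrarily small. The same argument for $-K$ gives an $S$-strategy $\phi^-$ with $[K_{s,t}-I_{s,t}(\phi^-)]_s$ arbitrarily small. Apply Lemma \ref{steer} with $\cC=\{0\}\subset\R$, $t_j=jT/N$, $b=(\mu-\nu)T/N$ and
\[
\xi^\lambda_j=I_{t_j,t_{j+1}}(\phi^\pm)-K_{t_j,t_{j+1}},
\]
the sign being that of $\lambda$ (either sign if $\lambda=0$). We obtain an $S$-strategy $\phi$ with
\[
\|I_{0,t_j}(\phi)-K_{t_j}\|_2\leq(\mu-\nu)T\sqrt{2/N}\qquad\text{for all } j .
\]
All these processes have a common Lipschitz constant, so $\E[\sup_t|I_{0,t}(\phi)-K_t|]\to0$ as $N\to\infty$.

For $d=1$ and $[\nu,\mu]=[\underline\sigma^2-\overline\sigma^2,0]$, the set $S$ consists of the two functions $\gamma\mapsto\eta\gamma-2G(\eta)$, $\eta=\pm1$. Finally, by Theorem \ref{LI}, the $G$-martingales in question are the $[\nu,0]$-processes with $\nu\leq0$.
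\end{proof}

We end by showing that the closure is needed. As in \cite[Theorem 7.1]{Song26}, we use rapidly oscillating integrands whose integrals converge uniformly. Here the integrands must also have modulus one on every path.

\begin{theorem}\label{counter}
Let $d=1$. There is a non-increasing $G$-martingale $L$ with stationary and independent increments which is not equal to $L(\eta)$ for any measurable process $\eta$ with $|\eta|$ constant, nor for any $\eta\in M^1_G$.
\end{theorem}

\begin{proof}
Put $m=(\overline\sigma^2+\underline\sigma^2)/2$ and $r=(\overline\sigma^2-\underline\sigma^2)/2$, so that $2G(\eta)=m\eta+r|\eta|$. The process $U_t=\overline\sigma^2t-\langle B\rangle_t$ is non-decreasing, and for $|\eta|=1$,
\begin{equation}\label{LU}
L_t(\eta)=-rt+r\int_0^t\eta_sds-\int_0^t\eta_sdU_s .
\end{equation}

{\bf Step 1.} The process $g^k_t=U_t-2^{-k}(T-t)$ increases with slope at least $2^{-k}$. So it has a unique zero $\tau_k\in[0,T]$. We have $\tau_{k+1}\leq\tau_k$ and $U_{\tau_k}\leq2^{-k}T$.

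The process $1_{[0,\tau_k]}(t)=1_{\{g^k_t\leq0\}}$ belongs to $M^1_G$. Indeed, replacing $1_{(-\infty,0]}$ by a $[0,1]$-valued Lipschitz function that agrees with it outside $(0,\varepsilon)$ changes this process only on a set of times of length at most $2^k\varepsilon$.

Let $\rho_k(t)=(-1)^{\lfloor2^kt/T\rfloor}$, and define
\[
\eta^0=\rho_0,\qquad \eta^k=\rho_k1_{[0,\tau_k]}+\eta^{k-1}1_{(\tau_k,T]} .
\]
Then $\eta^k\in M^1_G$, $|\eta^k|=1$ and $\eta^k-\eta^{k-1}=(\rho_k-\rho_{k-1})1_{[0,\tau_k]}$. Since $|\int_0^t\rho_k\,ds|\leq2^{-k}T$, formula (\ref{LU}) gives
\[
\sup_t|L_t(\eta^k)-L_t(\eta^{k-1})|\leq3r2^{-k}T+2U_{\tau_k}\leq(3r+2)2^{-k}T .
\]
So $L=\lim_kL(\eta^k)$ exists and belongs to $\cK$.

{\bf Step 2.} Let $P_\gamma\in\cP$ be the law with constant variance $\gamma$. Suppose that $L=L(\eta)$ with $|\eta|\equiv c$. Under $P_m$ we have $L_t(\eta^k)=-rt$ and $L_t(\eta)=-crt$. Hence $c=1$.

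Under $P_{\overline\sigma^2}$ we have $U=0$, $\tau_k=T$ and $\eta^k=\rho_k$, so $L_t=-rt$. But by (\ref{LU}), the derivative of $L(\eta)$ under this law takes only the values $0$ and $-2r$. This is a contradiction.

Finally, if $L=L(\eta)$ with $\eta\in M^1_G$, Theorem \ref{ito} gives $[-2r|\eta_t|,0]=[-2r,0]$ q.e. Then $|\eta|=1$, which has just been excluded.
\end{proof}

\end{document}
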